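\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nt}{\lfloor nt\rfloor}
\newcommand{\law}{\overset{\mathcal L}{\longrightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Symmetric schemes and the fractional Brownian motion]{Symmetric numerical schemes for equations driven by the fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Crank--Nicolson scheme for a stochastic differential equation driven by a scalar fractional Brownian motion converges for every Hurst parameter $H\in(\frac16,\frac12)$, at the rate $n^{1/2-3H}$, and we identify the limit law of the error. The range $\frac16<H\le\frac14$ had remained open. For $H=\frac16$ the scheme converges in law to the solution of a different equation, which contains a Stratonovich integral with respect to an independent Brownian motion. For $H<\frac16$ it diverges in general. These results follow from a theorem on symmetric one-step methods of any order $2\ell$ for systems with commuting diffusion fields, where the critical value is $(4\ell+2)^{-1}$.
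\end{abstract}

\maketitle

\section{Introduction}

Let $B=\{B_t,t\ge0\}$ be an $m$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(0,\frac12)$. Its components are independent centered Gaussian processes with covariance $\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. Consider the equation in $\R^d$
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,d^\circ B_t,\qquad X_0=x_0,\quad t\in[0,1].
\end{equation}
We assume throughout that $b$ and the columns $\sigma_1,\dots,\sigma_m$ of $\sigma$ are $\mathcal C^\infty$ vector fields with bounded first derivatives, and that $[\sigma_a,\sigma_{a'}]=0$ for all $a,a'$, where $[v,w]=Dw\,v-Dv\,w$. The last condition is void if $m=1$.

The solution of \eqref{sde} is understood in the sense of Doss and Sussmann \cite{Do,Su}. For $u\in\R^m$, let $\phi_u$ be the time-one flow of the field $\sigma u=\sum_au_a\sigma_a$, so that $\phi_u\circ\phi_{u'}=\phi_{u+u'}$. For a vector field $v$, set $v^*(u,y)=D\phi_u(y)^{-1}v(\phi_u(y))$. Then
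\begin{equation}\label{doss}
X_t=\phi_{B_t}(Y_t),\qquad Y_t=x_0+\int_0^tb^*(B_s,Y_s)\,ds .
\end{equation}
The process $Y$ does not explode, because $b^*$ has linear growth in $y$, locally uniformly in $u$. Equivalently, $X$ is the limit of the solutions driven by smooth approximations of $B$. We denote by $J_t=\partial X_t/\partial x_0$ its Jacobian matrix.

Write $\Delta_j^nB=B_{(j+1)/n}-B_{j/n}$. The trapezoidal rule applied to \eqref{sde} gives the \emph{Crank--Nicolson scheme}: $X_0^n=x_0$ and
\begin{equation}\label{CN}
X^n_{j+1}=X^n_j+\frac{b(X^n_j)+b(X^n_{j+1})}{2n}+\frac{\sigma(X^n_j)+\sigma(X^n_{j+1})}{2}\,\Delta^n_jB .
\end{equation}
Trapezoidal Riemann sums of a smooth function of a scalar fBm converge for $H>\frac16$ (see \cite{ChN,GNRV}), and the same threshold has long been expected for \eqref{CN} when $d=m=1$. Nourdin \cite{No} proved this when $b=0$ and $\sigma^2$ is a quadratic polynomial, and left the threshold for general $\sigma$ as an open question. In the same special case, Neuenkirch and Nourdin \cite{NN} obtained the exact rate $n^{1/2-3H}$, and they conjectured it for general coefficients. For $H>\frac13$, the rate and the limit law of the error were established by Naganuma \cite{Na} without drift, and by Aida and Naganuma \cite{AN1} with a drift. The best result we know of is due to Ueda \cite{Ue}, who reached $H>\frac14$. He lists both the error distribution and the convergence of the scheme as unsolved for $\frac16<H\le\frac14$.

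In this paper we solve this problem, and we also describe the scheme at and below the threshold. The argument applies to symmetric methods of every order. A \emph{one-step method} is a $\mathcal C^\infty$ map $(h,z,x)\mapsto\Psi_{h,z}(x)$ from $\R\times\R^m\times\R^d$ to $\R^d$. It defines the scheme
\[
X^n_0=x_0,\qquad X^n_{j+1}=\Psi_{1/n,\,\Delta^n_jB}(X^n_j).
\]
Fix an integer $\ell\ge1$ and set $r=2\ell+1$. We say that $\Psi$ is \emph{symmetric of order $2\ell$} if $\partial_h\Psi_{0,0}=b$ and, in a neighborhood of $\{z=0\}$,
\begin{equation}\label{sym}
\Psi_{0,-z}(\Psi_{0,z}(x))=x,\qquad \Psi_{0,z}(x)=\phi_z(x)+\theta(x,z)+O(|z|^{r+1}),
\end{equation}
where $\theta(x,z)=\sum_{|\alpha|=r}\theta_\alpha(x)z^\alpha$ is homogeneous of degree $r$ in $z$ and the remainder is locally uniform in $x$. With $v=\sigma z$, the standard examples are these (see \cite{HLW}):
\begin{itemize}
\item[(a)] The Crank--Nicolson scheme, with $\ell=1$ and $\theta=\frac1{12}Dv\,Dv\,v+\frac1{12}D^2v(v,v)$.
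\item[(b)] The implicit midpoint rule, with $\ell=1$ and $\theta=\frac1{12}Dv\,Dv\,v-\frac1{24}D^2v(v,v)$.
\item[(c)] The Gauss method with $\ell$ stages and the Lobatto IIIA method with $\ell+1$ stages, applied with unit step to the field $hb+\sigma z$.
\end{itemize}
In these examples the implicit equations have a unique solution when $|h|+|z|$ is small, uniformly in $x$. We extend $\Psi$ smoothly to the other values of $(h,z)$. Almost surely, the extension is not used once $n$ is large.

Let $\{\zeta_k,k\in\Z\}$ be the centered stationary Gaussian sequence in $\R^m$ with covariance $\E[\zeta_0\zeta_k^T]=\rho(k)\,\mathrm{Id}$, where $\rho(k)=\frac12(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H})$. We denote by $W=(W^\alpha)$ a Brownian motion independent of $B$, with components indexed by multi-indices and with covariance matrix
\begin{equation}\label{Sigma}
\Sigma_{\alpha\beta}=\sum_{k\in\Z}\mathrm{Cov}(\zeta_0^\alpha,\zeta_k^\beta).
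\end{equation}
Stochastic integrals refer to the filtration generated by the whole path of $B$ and the past of $W$. The Stratonovich differential $\sum_\alpha f_\alpha(B_t,y_t)\circ dW_t^\alpha$ stands for the It\^o differential plus $\frac12\sum_{\alpha,\beta}\Sigma_{\alpha\beta}(Df_\beta\,f_\alpha)(B_t,y_t)\,dt$. Here and below, $D$ acts on the state variable only.

\begin{thm}\label{thm1}
Let $\Psi$ be symmetric of order $2\ell$, and let $r=2\ell+1$. The following statements hold as $n\to\infty$, where convergence in law refers to the Skorohod space $D([0,1])$.
\begin{itemize}
\item[(i)] Let $\frac1{4\ell+2}<H<\frac12$ and $\gamma=\min(rH-\frac12,2H)$. For every $\gamma'<\gamma$, almost surely $n^{\gamma'}\max_{j\le n}|X^n_j-X_{j/n}|\to0$. Moreover,
\[
\Big(B_t,\ n^\gamma\big(X^n_{\nt}-X_{\nt/n}\big)\Big)\law(B_t,U_t),
\]
where, with the vector field $e$ defined in \eqref{e},
\[
U_t=\mathbf 1_{\{\gamma=rH-\frac12\}}\sum_{|\alpha|=r}J_t\int_0^tJ_s^{-1}\theta_\alpha(X_s)\,dW^\alpha_s+\mathbf 1_{\{\gamma=2H\}}\,J_t\int_0^tJ_s^{-1}e(X_s)\,ds .
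\]
If $b=0$ and $\Psi$ does not depend on $h$, the same holds with $\gamma=rH-\frac12$.
\item[(ii)] Let $H=\frac1{4\ell+2}$, and suppose that the solution of
\begin{equation}\label{crit}
d\widetilde Y_t=b^*(B_t,\widetilde Y_t)\,dt+\sum_{|\alpha|=r}\theta^*_\alpha(B_t,\widetilde Y_t)\circ dW^\alpha_t,\qquad\widetilde Y_0=x_0,
\end{equation}
does not explode. Then $(B_t,X^n_{\nt})\law(B_t,\widetilde X_t)$, where $\widetilde X_t=\phi_{B_t}(\widetilde Y_t)$.
\item[(iii)] Let $H<\frac1{4\ell+2}$ and $N_n=\lfloor n^{(4\ell+2)H}\rfloor$, and suppose that the solution of
\begin{equation}\label{sub}
dZ_t=\sum_{|\alpha|=r}\theta_\alpha(Z_t)\circ dW^\alpha_t,\qquad Z_0=x_0,
\end{equation}
does not explode. Then $X^n_{\lfloor N_nt\rfloor}\law Z_t$.
\end{itemize}
In cases {\rm(ii)} and {\rm(iii)}, if $\theta_\alpha(x_0)\ne0$ for some $\alpha$, then the processes $X^n_{\nt}$ do not converge in probability in $D([0,1])$.
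\end{thm}

Equations \eqref{crit} and \eqref{sub} do not explode if $\theta_\alpha$, $D\theta_\alpha$ and $D^2\sigma$ are bounded. This is the case in examples (a)--(c) when $\sigma$ and all its derivatives are bounded.

For the scheme \eqref{CN} with $d=m=1$, we have $\gamma=3H-\frac12$, $\theta(x,z)=\frac1{24}\sigma(\sigma^2)''(x)z^3$ and $\Sigma=\kappa_H^2:=6\sum_{k\in\Z}\rho(k)^3>0$. Thus the scheme converges almost surely for all $H\in(\frac16,\frac12)$, and, with a standard Brownian motion $W$ independent of $B$,
\[
n^{3H-\frac12}\big(X^n_{\nt}-X_{\nt/n}\big)\law\frac{\kappa_H}{24}\,J_t\int_0^tJ_s^{-1}\,\sigma(\sigma^2)''(X_s)\,dW_s .
\]
For $H=\frac16$, the scheme converges in law to the Doss--Sussmann solution of
\[
d\widetilde X_t=b(\widetilde X_t)\,dt+\sigma(\widetilde X_t)\,d^\circ B_t+\frac{\kappa_{1/6}}{24}\,\sigma(\sigma^2)''(\widetilde X_t)\circ dW_t .
\]
No ellipticity is required. On the other hand, we work with $\mathcal C^\infty$ coefficients, whereas \cite{Ue} needs only finitely many derivatives.

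The critical case was known for integrals of a function of the fBm. If $d=2$, $m=1$, $b=0$ and $\sigma(x)=(1,f'(x_1))$, the methods above reduce to quadrature rules, and (ii) becomes a change-of-variable formula in law. That formula is due to Nourdin, R\'eveillac and Swanson \cite{NRS} for the trapezoidal rule, and to Binotto, Nourdin and Nualart \cite{BNN} for general symmetric rules.

For the Crank--Nicolson scheme with noncommuting fields, see Hu, Liu and Nualart \cite{HLN} when $H>\frac12$, and Aida and Naganuma \cite{AN2} when $\frac13<H\le\frac12$. Commutativity cannot be dropped when $H\le\frac14$. Indeed, for $\sigma_1=(1,0,0)$ and $\sigma_2=(0,1,x_1)$, the scheme \eqref{CN} computes the iterated integral of the polygonal approximation of $B$, which diverges in that range \cite{CQ}.

The proof builds on the idea of \cite{BNN}. There, a Taylor expansion around the midpoint $M_j=\frac12(B_{j/n}+B_{(j+1)/n})$, taken from \cite{GNRV}, leaves only sums of the form
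\begin{equation}\label{ws}
\sum_j\varphi(M_j)(\Delta^n_jB)^{2i+1}.
\end{equation}
Since $M_j$ is almost orthogonal to $\Delta_j^nB$, these sums can be estimated by Malliavin integration by parts, and their limit is found by a small blocks/big blocks argument (see also \cite{NZ}). For a numerical scheme there are two obstacles. First, the usual expansion of the local error of \eqref{CN} contains a term in $(\Delta_j^nB)^4$. Its sum has order $n^{1-4H}$, which does not tend to zero when $H\le\frac14$. We remove this term by conjugating each step with the flow $\phi_{M_j}$, after which symmetry leaves only odd powers below the degree $4\ell+2$. Second, the weights now depend on the scheme itself, whose Malliavin derivatives we do not control. We therefore freeze the state and regard \eqref{ws} as a random vector field. We extend the fourth moment estimate of \cite{BNN} to an asymptotic Wick formula for all moments, with absolutely summable errors. This formula gives both bounds and limits for the iterated sums, and a deterministic lemma transfers them to the scheme.

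This last step follows the discrete approach to rough paths of Davie \cite{Da}, Kelly \cite{Ke} and Liu and Tindel \cite{LT}, in the form of the approximate flows of Bailleul \cite{Ba} and Bailleul and Riedel \cite{BR}. Without the weights $\varphi(M_j)$, iterated sums and integrals of functions of stationary Gaussian processes have been studied by Gehringer and Li \cite{GL} and by Elad Altman, Klose and Perkowski \cite{EKP}.

Section 2 collects the facts on Malliavin calculus and on the fBm that we need. Theorem \ref{thm1} is proved in Section 3, using four technical lemmas that are postponed to Section 4.

\section{Preliminaries}

The letter $C$ stands for a constant whose value may vary and which never depends on $n$. For a function $f$, we write $\|f\|_k=\sum_{i\le k}\sup|D^if|$, with operator norms on the derivatives.

\subsection{Elements of Malliavin calculus}

We refer to \cite{Nu} for this material. We regard $B$ as an isonormal Gaussian process $\{B(h),h\in\HH\}$, and we denote by $\mathbf D$ the Malliavin derivative and by $I_q$ the multiple integral of order $q$. For a smooth random variable $F$ and a symmetric $f\in\HH^{\otimes q}$, the duality relation reads $\E[FI_q(f)]=\E\langle\mathbf D^qF,f\rangle_{\HH^{\otimes q}}$.

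Let $F=G(B(k_1),\dots,B(k_L))$, where $G$ and all its derivatives are bounded. Let $h_{a,i}\in\HH$ for $1\le a\le p$ and $1\le i\le q_a$. We call $a$ a \emph{vertex} and the pairs $(a,i)$ its \emph{legs}. A \emph{diagram} $\mathcal D$ consists of disjoint \emph{edges}, each joining two legs of different vertices, together with an \emph{arrow} from each remaining leg to one of the $L$ arguments of $G$. Let $\partial^{\mathcal D}G$ be obtained by differentiating $G$ once in the target of each arrow. Then
\begin{multline}\label{diag}
\E\Big[F\prod_{a=1}^pI_{q_a}(h_{a,1}\widetilde\otimes\cdots\widetilde\otimes h_{a,q_a})\Big]\\
=\sum_{\mathcal D}\E\big[\partial^{\mathcal D}G(B(k_1),\dots,B(k_L))\big]\prod_{\text{edges}}\langle h_{a,i},h_{a',i'}\rangle_\HH\prod_{\text{arrows}}\langle h_{a,i},k_l\rangle_\HH .
\end{multline}
Indeed, the product formula for multiple integrals produces the edges, and the duality relation, applied to the multiple integral that is left, produces the arrows.

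\subsection{Fractional Brownian motion}

For $\tau\in(0,1]$ and an integer $j\ge0$, set
\[
\xi_j^\tau=n^H\big(B_{(j+\tau)/n}-B_{j/n}\big),\qquad M_j^\tau=\tfrac12\big(B_{(j+\tau)/n}+B_{j/n}\big).
\]
We omit $\tau$ when $\tau=1$. The sequence $(\xi_j)$ has the law of $(\zeta_j)_{j\ge0}$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{maxinc}
\max_{j<n}|\Delta^n_jB|=O(n^{-H}\log n).
\end{equation}
In the rest of the paper $\eta=\min(H,\frac12-H)$. Different components of $B$ are independent, so it is enough to state the covariance estimates for $m=1$.

\begin{lemma}\label{cov}
Let $m=1$, and let $I$ be a set of $N\le n$ consecutive nonnegative integers. With a constant $C$ depending only on $H$, for all $i\ge0$, $t\ge0$ and $\tau\in(0,1]$,
\begin{gather}
\sum_{j\ge0}\big|\E[\xi^\tau_i\xi^\tau_j]\big|\le C,\label{c1}\\
\sup_{j\ge0}\big|\E[\xi^\tau_jB_t]\big|\le CN^{-H},\quad\sum_{j\in I}\big|\E[\xi^\tau_jB_t]\big|\le CN^H,\quad\sum_{j\in I}\big|\E[\xi^\tau_jB_t]\big|^2\le CN^{-\eta},\label{c2}\\
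\sum_{j\in I}\big|\E[\xi^\tau_jM^\tau_j]\big|\le CN^H.\label{c3}
\end{gather}
In particular, \eqref{c2} also holds with $M_i^\tau$ in place of $B_t$.
\end{lemma}

\begin{proof}
With $k=i-j$, we have $\E[\xi_i^\tau\xi_j^\tau]=\frac12(|k+\tau|^{2H}+|k-\tau|^{2H}-2|k|^{2H})$. This is bounded in absolute value by $C(1+|k|)^{2H-2}$, which gives \eqref{c1}. The function $\omega(x)=|x+\tau|^{2H}-|x|^{2H}$ satisfies $|\omega(x)|\le C(1+|x|)^{2H-1}$, and hence $|\omega(x)|^2\le C(1+|x|)^{2H-\eta-1}$. Therefore, uniformly in $x\in\R$,
\[
\sum_{j\in I}|\omega(j-x)|\le CN^{2H},\qquad\sum_{j\in I}|\omega(j-x)|^2\le CN^{2H-\eta}.
\]
Now \eqref{c2} and \eqref{c3} follow from $n^{-H}\le N^{-H}$ and the identities
\[
\E[\xi_j^\tau B_t]=\tfrac12n^{-H}\big(\omega(j)-\omega(j-nt)\big),\qquad\E[\xi^\tau_jM_j^\tau]=\tfrac12n^{-H}\omega(j).\qedhere
\]
\end{proof}

The midpoint is essential in \eqref{c3}. With $B_{j/n}$ in place of $M_j$, the sum would be of order $Nn^{-H}$.

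For $1\le|\alpha|\le2r$, define
\[
P_\alpha(z)=z^\alpha-\E[\zeta_0^\alpha],\qquad c_{\alpha\beta}(k)=\E[P_\alpha(\zeta_0)P_\beta(\zeta_k)],\qquad\Gamma_{\alpha\beta}=\sum_{k\ge1}c_{\alpha\beta}(k).
\]
If $P^{(q)}$ denotes the component of a polynomial $P$ in the $q$th Wiener chaos, then $c_{\alpha\beta}(k)=\sum_{q\ge1}\rho(k)^q\,\E[P_\alpha^{(q)}(\zeta_0)P_\beta^{(q)}(\zeta_0)]$. Hence $c_{\alpha\beta}$ is even and summable, and
\begin{equation}\label{SG}
\Sigma_{\alpha\beta}=c_{\alpha\beta}(0)+2\Gamma_{\alpha\beta}.
\end{equation}
We have $-1<\rho(k)<0$ for $k\ne0$, and $\sum_{k\ne0}\rho(k)=-1$. So $\sum_k\rho(k)^q$ vanishes for $q=1$ and is positive for $q\ge2$. A nonzero homogeneous polynomial of degree $r$ has a nonzero component in the $r$th chaos. It follows that the matrix $(\Sigma_{\alpha\beta})_{|\alpha|=|\beta|=r}$ is positive definite.

\section{Proof of Theorem \ref{thm1}}

We start by writing one step of the scheme around the midpoint. Set
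\[
\Theta_{h,z}=\phi_{-z/2}\circ\Psi_{h,z}\circ\phi_{-z/2},\qquad F_{h,z}(u,\cdot)=\phi_{-u}\circ\Theta_{h,z}\circ\phi_u,\qquad Y^n_j=\phi_{-B_{j/n}}(X^n_j).
\]
Since $B_{j/n}=M_j-\frac12\Delta_j^nB$ and $B_{(j+1)/n}=M_j+\frac12\Delta_j^nB$, we have the exact recursion
\begin{equation}\label{recY}
Y^n_0=x_0,\qquad Y^n_{j+1}=F_{1/n,\,\Delta^n_jB}(M_j,Y^n_j).
\end{equation}
The vector field $e$ in Theorem \ref{thm1} is
\begin{equation}\label{e}
e=\sum_{a=1}^m\Big(\frac12\,\partial_{z_a}^2\partial_h\Theta_{h,z}\big|_{h=0,z=0}-\frac18\,[\sigma_a,[\sigma_a,b]]\Big).
\end{equation}
For a function $Q(u,y,z)$ that is polynomial in $z$, we write $\overline Q(u,y)=\E[Q(u,y,\zeta_0)]$ and $Q^\circ=Q-\overline Q$. The parity statement in the next lemma is a form of the classical fact that the modified equation of a symmetric method has terms of one parity only (see \cite[Chapter IX]{HLW}).

\begin{lemma}\label{exp}
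There are smooth functions $F_k(u,y,z)$ and $Q_k(u,y,z)$, which are homogeneous polynomials of degree $k$ in $z$, such that
\begin{equation}\label{expF}
F_{h,z}(u,y)=y+h\,b^*\big(u-\tfrac z2,y\big)+\sum_{k=r}^{2r}F_k(u,y,z)+h\sum_{k=1}^2Q_k(u,y,z)+\mathcal R_{h,z}(u,y).
\end{equation}
The remainder $\mathcal R$ and all its derivatives in $y$ are $O(|z|^{2r+1}+|h||z|^3+h^2)$, uniformly on compact sets. Moreover, $F_k=0$ for even $k<2r$, and
\[
F_r=\sum_{|\alpha|=r}\theta_\alpha^*\,z^\alpha,\qquad F_{2r}=\tfrac12DF_r\,F_r,\qquad\overline Q_2=e^*.
\]
In particular $\overline F_k=0$ for $k<2r$, and $\overline F_{2r}=\frac12\sum_{|\alpha|=|\beta|=r}c_{\alpha\beta}(0)\,D\theta_\beta^*\,\theta_\alpha^*$.
\end{lemma}

\begin{proof}
By \eqref{sym}, $\Theta_{0,z}(x)=x+\theta(x,z)+O(|z|^{r+1})$. The Taylor expansion of $F_{0,z}$ is therefore $y+\sum_{k=r}^{2r}F_k+O(|z|^{2r+1})$, with $F_r$ as stated. Also by \eqref{sym}, $\Theta_{0,-z}\circ\Theta_{0,z}=\id$ near $\{z=0\}$, and the same identity holds for the conjugate maps $F_{0,z}(u,\cdot)$. As $r$ is odd, expanding it gives
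\[
\sum_{k=r}^{2r}\big(1+(-1)^k\big)F_k-DF_r\,F_r=O(|z|^{2r+1}).
\]
This determines $F_k$ for even $k$.

Next, since $r\ge3$, with $x=\phi_u(y)$ we have
\[
\partial_hF_{0,z}(u,y)=D\phi_{-u}(\Theta_{0,z}(x))\,\partial_h\Theta_{0,z}(x)=(\partial_h\Theta_{0,z})^*(u,y)+O(|z|^3).
\]
The function $z\mapsto\partial_hF_{0,z}(u,y)-b^*(u-\frac z2,y)$ vanishes at $z=0$. Let $Q_1+Q_2$ be its Taylor polynomial of degree two. Then $\overline Q_2$ is half of its Laplacian at $z=0$, which equals $e^*$ because $\partial_{u_a}v^*=[\sigma_a,v]^*$ for every vector field $v$. The bound on $\mathcal R$ is Taylor's formula.
\end{proof}

We will deduce the three parts of Theorem \ref{thm1} from one limit theorem for recursions in $\R^{d'}$ of the form
\begin{equation}\label{recV}
V^n_0=v_0,\qquad V^n_{j+1}=V^n_j+\frac1{\sqrt n}\sum_{1\le|\alpha|\le2r}f^n_\alpha(M_j,V^n_j)P_\alpha(\xi_j)+\frac1n\,g^n_j(V^n_j).
\end{equation}

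\begin{prop}\label{prop1}
Let $0<H<\frac12$, and assume the following.
\begin{itemize}
\item[(H1)] The maps $f^n_\alpha:\R^m\times\R^{d'}\to\R^{d'}$ are deterministic and smooth, and they converge to maps $f_\alpha$ locally uniformly, together with all their derivatives.
\item[(H2)] The $g^n_j$ are smooth random vector fields. There is a deterministic smooth map $g$ such that $\max_{j<n}\|g^n_j-g(M_j,\cdot)\|_{\mathcal C^3(\mathcal B)}\to0$ in probability for every ball $\mathcal B$.
\item[(H3)] With $\widetilde g=g+\sum_{\alpha,\beta}\Gamma_{\alpha\beta}Df_\beta\,f_\alpha$, the solution of the It\^o equation
\begin{equation}\label{limV}
dV_t=\widetilde g(B_t,V_t)\,dt+\sum_\alpha f_\alpha(B_t,V_t)\,dW_t^\alpha,\qquad V_0=v_0,
\end{equation}
does not explode on $[0,1]$.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] $(B_t,V^n_{\nt})\law(B_t,V_t)$ in $D([0,1])$.
\item[(b)] Suppose also that the convergence in {\rm(H2)} is almost sure and that, for some $\epsilon>0$, the maps $n^\epsilon f^n_\alpha$ and each of their derivatives are locally bounded, uniformly in $n$. Then $\max_{j\le n}|V^n_j-V_{j/n}|\to0$ almost surely.
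\end{itemize}
\end{prop}

Part (a) only involves laws. Its proof is unchanged if the number of steps runs through any sequence tending to infinity and the fBm varies along that sequence.

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Part} (i). Let $\overline Y^n$ be the Euler scheme for the ordinary differential equation in \eqref{doss}:
\begin{equation}\label{euler}
\overline Y^n_0=x_0,\qquad\overline Y^n_{j+1}=\overline Y^n_j+\tfrac1n\,b^*(B_{j/n},\overline Y^n_j).
\end{equation}
Fix $0<\gamma'\le\gamma$, and set $\mathcal E^n_j=n^{\gamma'}(Y^n_j-\overline Y^n_j)$ and $V^n_j=(\overline Y^n_j,\mathcal E^n_j)$. By \eqref{recY} and \eqref{expF}, $V^n$ satisfies a recursion \eqref{recV} in $\R^{2d}$. Denote the state by $(y,w)$ and put $y'=y+n^{-\gamma'}w$. The first component of $f_\alpha^n$ is zero, and that of $g^n_j$ is $b^*(B_{j/n},y)$. The second component of $\sum_\alpha f^n_\alpha P_\alpha(z)$ is
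\[
\sum_{k=r}^{2r}n^{\gamma'+\frac12-kH}F_k^\circ(u,y',z)+\sum_{k=1}^2n^{\gamma'-\frac12-kH}Q^\circ_k(u,y',z),
\]
and that of $g^n_j$ is
\begin{multline*}
n^{\gamma'}\big[b^*(B_{j/n},y')-b^*(B_{j/n},y)\big]+n^{\gamma'-2H}e^*(M_j,y')\\
+n^{\gamma'+1-2rH}\,\overline F_{2r}(M_j,y')+n^{\gamma'+1}\mathcal R_{1/n,\Delta_j^nB}(M_j,y').
\end{multline*}
Recall that $\gamma'\le rH-\frac12$ and $\gamma'\le2H<H+\frac12$. All the exponents in the first display are thus negative, except the one of $F_r^\circ$ when $\gamma'=rH-\frac12$. In the second display, $\gamma'+1-2rH\le\frac12-rH<0$. By \eqref{maxinc}, the last term and its derivatives are almost surely, on balls,
\[
O\Big((\log n)^{2r+1}\big(n^{\gamma'+1-(2r+1)H}+n^{\gamma'-3H}+n^{\gamma'-1}\big)\Big)=o(1).
\]
Hence (H1) holds, and (H2) holds almost surely, with $f_\alpha=0$ for $|\alpha|\ne r$ and
\[
f_\alpha=\big(0,\ \mathbf 1_{\{\gamma'=rH-\frac12\}}\theta_\alpha^*\big)\ \text{ for }|\alpha|=r,\qquad g=\big(b^*,\ Db^*\,w+\mathbf 1_{\{\gamma'=2H\}}e^*\big),
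\]
all functions being evaluated at $(u,y)$. Notice that $Df_\beta\,f_\alpha=0$. The solution of \eqref{limV} is $(Y,\mathcal E)$, where $\mathcal E$ solves a linear equation, so (H3) holds.

If $\gamma'<\gamma$, then $\mathcal E=0$, and Proposition \ref{prop1}(b) gives $\max_j|\mathcal E^n_j|\to0$ almost surely. By Lemma \ref{quad}, $\max_j|\overline Y^n_j-Y_{j/n}|=o(n^{-2H})$ almost surely. In particular $\max_j|Y_j^n-Y_{j/n}|\to0$. Thus, for any $0<\gamma'\le\gamma$, almost surely and uniformly in $j$,
\[
n^{\gamma'}(X^n_j-X_{j/n})=\big(D\phi_{B_{j/n}}(\overline Y^n_j)+o(1)\big)\big(\mathcal E^n_j+o(1)\big).
\]
This proves the almost sure statement. For $\gamma'=\gamma$, Proposition \ref{prop1}(a) shows that the normalized error converges in law, jointly with $B$, to $D\phi_{B_t}(Y_t)\mathcal E_t$. Put $\mathcal J_t=\partial Y_t/\partial x_0$. Then $J_t=D\phi_{B_t}(Y_t)\mathcal J_t$, and $\mathcal J_s^{-1}v^*(B_s,Y_s)=J_s^{-1}v(X_s)$ for every vector field $v$. Variation of constants now gives $D\phi_{B_t}(Y_t)\mathcal E_t=U_t$.

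If $b=0$ and $\Psi$ does not depend on $h$, then $Q_1=Q_2=0$, $e=0$, $\mathcal R=O(|z|^{2r+1})$ and $\overline Y^n_j=Y_{j/n}=x_0$. The restriction $\gamma'\le2H$ is then not needed.

\medskip\noindent
\emph{Parts} (ii) \emph{and} (iii). Let $H\le\frac1{2r}$, $N=\lfloor n^{2rH}\rfloor$ and $\lambda_n=(N/n)^H$. Both $\lambda_n$ and $N/n$ converge to a number $\lambda$, which is $1$ in case (ii), where $N=n$, and $0$ in case (iii). The process $B'_t=\lambda_n^{-1}B_{Nt/n}$ is an fBm. On the grid of mesh $1/N$, its normalized increments are the $\xi_j$, and its midpoints are $M'_j=\lambda_n^{-1}M_j$. By \eqref{recY} and \eqref{expF}, $(Y^n_j)_{j\le N}$ satisfies \eqref{recV} with $(N,B')$ in place of $(n,B)$, and with
\begin{align*}
\sum_\alpha f^n_\alpha(u,y)P_\alpha(z)&=\sum_{k=r}^{2r}N^{\frac12}n^{-kH}F_k^\circ(\lambda_nu,y,z),\\
g^n_j(y)&=Nn^{-2rH}\,\overline F_{2r}(\lambda_nM'_j,y)+\tfrac Nn\,b^*(\lambda_nM'_j,y)+o(1).
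\end{align*}
By \eqref{maxinc}, the term $o(1)$ is almost surely $O(n^{-H}(\log n)^{2r+1})$ in $\mathcal C^3$ on balls, uniformly in $j$. Since $Nn^{-2rH}\to1$, (H1) and (H2) hold with $g(u,y)=(\overline F_{2r}+\lambda b^*)(\lambda u,y)$, with $f_\alpha(u,y)=\theta^*_\alpha(\lambda u,y)$ for $|\alpha|=r$, and with $f_\alpha=0$ otherwise. Lemma \ref{exp} and \eqref{SG} give
\[
\widetilde g(u,y)=\Big(\lambda b^*+\frac12\sum_{|\alpha|=|\beta|=r}\Sigma_{\alpha\beta}\,D\theta^*_\beta\,\theta_\alpha^*\Big)(\lambda u,y).
\]
So \eqref{limV} is \eqref{crit} if $\lambda=1$, and \eqref{sub} if $\lambda=0$. As $X_j^n=\phi_{\lambda_nB'_{j/N}}(Y^n_j)$, parts (ii) and (iii) follow from Proposition \ref{prop1}(a).

Finally, suppose that $\theta_\alpha(x_0)\ne0$ for some $\alpha$. In case (ii), a limit in probability would be a measurable function of $B$, and so would be $\widetilde Y$. Since $W$ is independent of $B$, the covariations $[\widetilde Y,W^\beta]_t=\sum_\alpha\Sigma_{\alpha\beta}\int_0^t\theta_\alpha^*(B_s,\widetilde Y_s)ds$ would vanish for all $|\beta|=r$. Differentiating at $t=0$ contradicts the positive definiteness shown in Section 2.2. In case (iii), $N/n\to0$, so tightness of $X^n_{\nt}$ in $D([0,1])$ would imply that $\max_{j\le N}|X^n_j-x_0|\to0$ in probability. Then $Z$ would be constant, which the same computation excludes.
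\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
By an \emph{interval} we mean a set $I$ of consecutive integers in $\{0,\dots,n-1\}$, and we write $|I|=\#I/n$. For vector fields $A_0,\dots,A_{n-1}$, set
\begin{equation}\label{AA}
A_I=\sum_{j\in I}A_j,\qquad\bA_I=\sum_{i,j\in I,\ i<j}DA_j\,A_i .
\end{equation}
If $I$ is the union of adjacent intervals $I_1<\dots<I_k$, then
\begin{equation}\label{chen}
\bA_I=\sum_{i}\bA_{I_i}+\sum_{i<i'}DA_{I_{i'}}\,A_{I_i}.
\end{equation}

\noindent
\emph{Step 1. Localization.} Let $\chi(u,x)$ be smooth, compactly supported and equal to $1$ when $|u|,|x|\le R$. Multiply $f_\alpha^n$, $f_\alpha$ and $g$ by $\chi$, and $g_j^n$ by $\chi(M_j,\cdot)$. This preserves the hypotheses. The truncated recursion coincides with the original one if $B$ and the truncated recursion both have supremum norm less than $R$, and the same is true for \eqref{limV}. Suppose that (a) holds for the truncated coefficients. By the portmanteau theorem, the upper limit of the probability that the two recursions differ is at most $P(\sup|B|\vee\sup|V|\ge R)$. This tends to zero as $R\to\infty$ by (H3), so (a) holds in general. For (b), the same argument applies path by path. We may thus assume that all coefficients are supported in a fixed compact set.

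\medskip\noindent
\emph{Step 2. H\"older bounds.} Take $A_j=n^{-1/2}\sum_\alpha f^n_\alpha(M_j,\cdot)P_\alpha(\xi_j)$ in \eqref{AA}. Let $\Lambda_n$ be the smallest number such that, for all intervals $I$,
\[
\|A_I\|_3\le\Lambda_n|I|^{2/5},\qquad\|\bA_I\|_2\le\Lambda_n^2|I|^{4/5}.
\]
Let $p>\max(d',5)$ be an even integer. For any partial derivative $\partial$ in the state variable $x$, expand the power $2p$ of a component of $\partial A_I(x)$ and the power $p$ of a component of $\partial\bA_I(x)$. In both cases we get sums over subsets of $I^{2p}$, to which \eqref{mom} in Lemma \ref{wick} applies. Hence both moments are at most $C|I|^p$, uniformly in $x$. Integrating in $x$ and using the Sobolev embedding, we obtain
\[
\E\big[\|A_I\|_3^{2p}+\|\bA_I\|_2^p\big]\le C|I|^p.
\]
Every interval is a disjoint union of dyadic intervals $[i2^k,(i+1)2^k)\cap\Z$, with at most two of each length. Therefore, by \eqref{chen},
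\begin{equation}\label{Lam}
\E[\Lambda_n^{2p}]\le C\sum_{I\text{ dyadic}}|I|^{-4p/5}\,\E\big[\|A_I\|_3^{2p}+\|\bA_I\|_2^p\big]\le C\sum_{I\text{ dyadic}}|I|^{p/5}\le C.
\end{equation}
Together with (H2), this shows that the sequence $K_n=1+\Lambda_n+\max_j\|g_j^n\|_3$ is tight.

\medskip\noindent
\emph{Step 3. Reduction to big blocks.} Put $A'_j=A_j+\frac1ng^n_j$, so that $V^n_{j+1}=(\id+A'_j)(V_j^n)$, and define $A'_I$ and $\bA'_I$ as in \eqref{AA}. We have $\|A'_I\|_3\le K_n|I|^{2/5}$ and
\[
\bA'_I-\bA_I=\frac1n\sum_{j\in I}\Big(Dg^n_j\,A'_{I\cap[0,j)}+DA_{I\cap(j,n)}\,g^n_j\Big),
\]
so $\|\bA'_I-\bA_I\|_2\le CK_n^2|I|^{7/5}$. Thus, on the event $\{K_n\le K\}$, Lemma \ref{flow} applies to the fields $A'_j$, with constants depending only on $K$. Let $\Phi_I$ be the composition of the maps $\id+A'_j$, $j\in I$, in chronological order.

Fix an integer $q\le n$. For $1\le i\le q$, let $I_i=\{j:\lfloor n(i-1)/q\rfloor\le j<\lfloor ni/q\rfloor\}$, and define
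\[
\mu^n_i=\id+\frac1n\sum_{j\in I_i}g^n_j+A_{I_i}+\bA_{I_i},\qquad\widehat V^{n,q}_t=\mu^n_{\lfloor qt\rfloor}\circ\dots\circ\mu^n_1(v_0).
\]
Suppose that $K_n\le K$ and that $q$ is larger than some $q_0(K)$. By Lemma \ref{flow}, every $\Phi_I$ is $C_K$-Lipschitz, $\|\Phi_{I_i}-\mu_i^n\|_0\le C_Kq^{-6/5}$, and $\|\Phi_I-\id\|_0\le C_Kq^{-2/5}$ for $I\subset I_i$. Replacing the maps $\Phi_{I_i}$ by the $\mu_i^n$ one at a time, starting with $i=1$, we find
\begin{equation}\label{big}
\sup_{t\in[0,1]}\big|V^n_{\nt}-\widehat V^{n,q}_t\big|\le C_K\,q^{-1/5}\qquad\text{on }\{K_n\le K\}.
\end{equation}

\noindent
\emph{Step 4. Passage to the limit.} Let $T_i=[\frac{i-1}q,\frac iq]$, and let $\mu_i$ be a continuous version of
\[
\mu_i(x)=x+\int_{T_i}\widetilde g(B_s,x)\,ds+\sum_\alpha\int_{T_i}f_\alpha(B_s,x)\,dW^\alpha_s+R_i(x),
\]
where
\[
R_i(x)=\sum_{\alpha,\beta}\int_{T_i}\int_{(i-1)/q}^sDf_\beta(B_s,x)f_\alpha(B_{s'},x)\,dW^\alpha_{s'}\,dW^\beta_s .
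\]
Keep $q$ fixed and let $n\to\infty$. By (H1) and \eqref{mom}, replacing $f^n_\alpha$ by $f_\alpha$ in $\mu_i^n(x)$ produces an error that vanishes in $L^2(\Omega)$. By (H2) and Lemma \ref{clt}, the finite-dimensional distributions of $(B,\mu^n_1,\dots,\mu^n_q)$ then converge to those of $(B,\mu_1,\dots,\mu_q)$. The maps $\mu_i^n-\id$ have a fixed compact support and their $\mathcal C^1$ norms are tight, so the convergence in law holds for the uniform topology. Composition is continuous for this topology. Hence $(B,\widehat V^{n,q})\law(B,\widehat V^q)$, where $\widehat V^q_t=\mu_{\lfloor qt\rfloor}\circ\dots\circ\mu_1(v_0)$.

The process $\widehat V^q$ is the approximation of \eqref{limV} in which the state is frozen on each $T_i$, perturbed by the martingale differences $R_i(\widehat V^q_{(i-1)/q})$. These have second moments $O(q^{-2})$. The coefficients are bounded and uniformly Lipschitz in the state, so Doob's inequality and Gronwall's lemma give $\E[\max_i|\widehat V^q_{i/q}-V_{i/q}|^2]\le C/q$. Thus $\widehat V^q\to V$ uniformly in probability as $q\to\infty$. Combining this with \eqref{big} and the tightness of $K_n$, we obtain (a) from \cite[Theorem 3.2]{Bi}.

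Under the assumptions of (b) we have $f_\alpha=0$. Applying \eqref{Lam} to the maps $n^\epsilon f^n_\alpha$ gives $\E[\Lambda_n^{2p}]\le Cn^{-2p\epsilon}$ for all large even $p$, so $\Lambda_n\to0$ almost surely. Consequently, almost surely, $\sup_nK_n<\infty$ and $\mu_i^n\to\mu_i$ uniformly for all $q$ and $i$. Now \eqref{limV} is an ordinary differential equation, and $\widehat V^q\to V$ uniformly for each path. Letting first $n\to\infty$ and then $q\to\infty$ in \eqref{big} proves (b).
\end{proof}

\section{Appendix}

We now prove the four lemmas used in Section 3. The first one is the main estimate. It develops the computation of the fourth moment in \cite[Lemma 4.1]{BNN}.

\begin{lemma}\label{wick}
Let $\tau\in(0,1]$, and let $P_1,\dots,P_p$ be polynomials on $\R^m$ with $\E[P_a(\xi_0^\tau)]=0$, whose degrees add up to $\nu$. For $\mathbf j=(j_1,\dots,j_p)$ and fixed times $s_1,\dots,s_k$, let
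\[
G_{\mathbf j}=G(M^\tau_{j_1},\dots,M^\tau_{j_p},B_{s_1},\dots,B_{s_k}),
\]
where $G$ and all its derivatives are bounded. Then, for every interval $I$ with $N$ elements,
\begin{equation}\label{wickest}
\sum_{\mathbf j\in I^p}\bigg|\E\Big[G_{\mathbf j}\prod_{a=1}^pP_a(\xi^\tau_{j_a})\Big]-\E[G_{\mathbf j}]\sum_\pi\prod_{\{a,a'\}\in\pi}\E\big[P_a(\xi^\tau_{j_a})P_{a'}(\xi^\tau_{j_{a'}})\big]\bigg|\le C\|G\|_\nu N^{\frac p2-\eta},
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,p\}$ into pairs. In particular,
\begin{equation}\label{mom}
\sum_{\mathbf j\in I^p}\Big|\E\Big[G_{\mathbf j}\prod_{a=1}^pP_a(\xi^\tau_{j_a})\Big]\Big|\le C\|G\|_\nu N^{\frac p2}.
\end{equation}
Here $\|G\|_\nu$ involves the derivatives in all the arguments of $G$, and $C$ depends only on $H$, $m$, $k$ and the polynomials.
\end{lemma}

\begin{proof}
We drop $\tau$ from the notation. Each $P_a(\xi_j)$ is a linear combination of Wick products of components of $\xi_j$, that is, of multiple integrals as in \eqref{diag}. Their orders are at least one, and the coefficients are bounded uniformly in $\tau$. We apply \eqref{diag} and consider one of the finitely many diagrams. Every vertex has at least one leg. An arrow points either to a fixed time or to a midpoint $M_{j_a}$, and in the latter case we say that it points to the vertex $a$. The edges define a graph on the vertices. A vertex is \emph{isolated} if it meets no edge.

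The diagrams that have no arrows, and whose connected components all have two vertices, add up to the term subtracted in \eqref{wickest}. In any diagram, we bound the expectation of $\partial^{\mathcal D}G$ by $\|G\|_\nu$. We keep one arrow from each isolated vertex, and we bound every other arrow by $CN^{-H}$ using \eqref{c2}. It remains to sum over $\mathbf j$ the absolute values of the edges and of the arrows that were kept.

\medskip\noindent
\emph{Step 1.} Suppose that no remaining arrow points to the isolated vertex $a$. Then $j_a$ occurs in a single factor, and by \eqref{c2} the sum over $j_a$ is at most $CN^H\le CN^{\frac12-\eta}$, uniformly in the other indices. We remove $a$ and its arrow, and repeat this as long as possible.

\medskip\noindent
\emph{Step 2.} Each isolated vertex that is left sends exactly one arrow and receives at least one. These arrows therefore form disjoint cycles, whose indices occur in no other factor. A cycle of length one contributes at most $CN^H\le CN^{\frac12-\eta}$, by \eqref{c3}. For a cycle of length two, the Cauchy--Schwarz inequality and \eqref{c2} give, in scalar notation,
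\[
\sum_{i,j\in I}\big|\E[\xi_iM_j]\,\E[\xi_jM_i]\big|\le\sum_{i,j\in I}\big|\E[\xi_iM_j]\big|^2\le CN^{1-\eta}.
\]
In a cycle of length $L\ge3$, we bound one arrow by $CN^{-H}$ and sum along the resulting chain as in Step 1. The last index gives a factor $N$, and the total is $CN^{1+(L-2)H}\le CN^{\frac L2-\eta}$.

\medskip\noindent
\emph{Step 3.} Only the edges are left. In a connected component with $L\ge2$ vertices, we choose a spanning tree, bound the other edges by $1$, and sum from the leaves using \eqref{c1}. The result is at most $CN$. This equals $CN^{\frac L2}$ if $L=2$, and it is at most $CN^{\frac L2-\eta}$ if $L\ge3$.

\medskip
Multiplying these bounds shows that every diagram contributes at most $C\|G\|_\nu N^{p/2}$, which gives \eqref{mom}. We gain a factor $N^{-\eta}$ if the diagram has an isolated vertex, an arrow that was not kept, or a component with more than two vertices. This covers all the diagrams that are not subtracted in \eqref{wickest}.
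\end{proof}

The second lemma identifies the limits of the weighted sums and of their iterates. For odd powers of a scalar fBm, the first of the two limits is the subject of \cite{BNN,NZ}.

\begin{lemma}\label{clt}
Let $\varphi,\psi:\R^m\to\R$ be bounded together with all their derivatives. Let $0\le s<t\le1$ and $I=\{j:\lfloor ns\rfloor\le j<\nt\}$. Then
\[
\frac1{\sqrt n}\sum_{j\in I}\varphi(M_j)P_\alpha(\xi_j)\law\int_s^t\varphi(B_u)\,dW^\alpha_u
\]
and
\begin{multline*}
\frac1n\sum_{i,j\in I,\ i<j}\varphi(M_i)\psi(M_j)P_\alpha(\xi_i)P_\beta(\xi_j)\\
\law\int_s^t\int_s^u\varphi(B_{u'})\psi(B_u)\,dW^\alpha_{u'}\,dW_u^\beta+\Gamma_{\alpha\beta}\int_s^t(\varphi\psi)(B_u)\,du .
\end{multline*}
The convergence holds jointly with $B$, and jointly for finitely many choices of $(s,t,\varphi,\psi,\alpha,\beta)$.
\end{lemma}

\begin{proof}
We apply the method of moments to a vector formed by finitely many of these sums and finitely many variables $\arctan B^a_u$. Given $B$, the proposed limits belong to the sum of the chaoses of $W$ of orders at most two, and their conditional second moments are bounded by a deterministic constant. By hypercontractivity, their $L^p$ norms are $O(p)$. Their joint law is therefore determined by its moments.

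A mixed moment of our vector has the form
\[
n^{-p/2}\sum_{\mathbf j}w_n(\mathbf j)\,\E\Big[G_{\mathbf j}\prod_{a=1}^pP_{\alpha_a}(\xi_{j_a})\Big],\qquad G_{\mathbf j}=G_0\prod_{a=1}^p\varphi_a(M_{j_a}).
\]
Here $G_0$ is a monomial in the variables $\arctan B^a_u$, and $w_n$ is the indicator function of the constraints: each $j_a$ lies in its interval, and $j_a<j_{a+1}$ when $a$ and $a+1$ come from the same double sum. By \eqref{wickest}, this moment differs by $O(n^{-\eta})$ from
\[
\sum_\pi n^{-p/2}\sum_{\mathbf j}w_n(\mathbf j)\,\E[G_{\mathbf j}]\prod_{\{a,a'\}\in\pi}c_{\alpha_a\alpha_{a'}}(j_{a'}-j_a).
\]
Fix $\pi$. For each of its pairs, with $a<a'$, write $j_a=\lfloor nt_a\rfloor$ and $j_{a'}=j_a+k_a$, and put $t_{a'}=t_a$. The normalized sum becomes an integral over $(t_a)\in[0,1)^{p/2}$ and a sum over $(k_a)\in\Z^{p/2}$. The functions $c_{\alpha\beta}$ are summable, so dominated convergence applies.

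For fixed $(k_a)$ and almost every $(t_a)$, the factor $\E[G_{\mathbf j}]$ tends to $\E[G_0\prod_a\varphi_a(B_{t_a})]$, and each interval constraint becomes the corresponding constraint on $t_a$. A constraint $j_a<j_{a+1}$ becomes $t_a<t_{a+1}$ if $\{a,a+1\}\notin\pi$, and it reads $k_a\ge1$ if $\{a,a+1\}\in\pi$. Summing over $(k_a)$, we get a factor $\Gamma_{\alpha_a\alpha_{a'}}$ for each pair formed by the two indices of one double sum, and a factor $\Sigma_{\alpha_a\alpha_{a'}}$ for every other pair.

The same expression is obtained by computing the mixed moment of the proposed limits, conditionally on $B$, with the product formula. Indeed, the single and double Wiener integrals give the pairings that never join the two variables of one double integral, and the terms with $\Gamma$ supply the pairs that do.
\end{proof}

The third lemma shows that the Euler scheme \eqref{euler} does not contribute to the limit in Theorem \ref{thm1}(i).

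\begin{lemma}\label{quad}
Almost surely, $\max_{j\le n}|\overline Y^n_j-Y_{j/n}|=o(n^{-2H})$.
\end{lemma}

\begin{proof}
By the localization in Step 1 of the proof of Proposition \ref{prop1}, we may replace $b^*$ by a smooth function $g$ with compact support. Set
\[
\delta_j(y)=\int_{j/n}^{(j+1)/n}\big[g(B_s,y)-g(B_{j/n},y)\big]ds,\qquad S_l=\sum_{j<l}\delta_j .
\]
Expanding around the midpoint gives $g(u',y)-g(u,y)=\partial_ug(\frac{u+u'}2,y)(u'-u)+O(|u'-u|^3)$. Hence
\[
S_l(y)=n^{-1-H}\int_0^1\sum_{j<l}\partial_ug(M^\tau_j,y)\,\xi^\tau_j\,d\tau+O\Big(n^{-1-3H}\int_0^1\sum_{j<n}|\xi_j^\tau|^3d\tau\Big),
\]
and similarly for the derivatives in $y$. By \eqref{mom} and the Sobolev embedding, for every even $p>d$ the $L^p(\Omega)$ norm of $\|S_l\|_1$ is at most $C(n^{-H-\frac12}+n^{-3H})\le Cn^{-2H-\eta}$. Taking $p$ large, a union bound and the Borel--Cantelli lemma give $\max_{l\le n}\|S_l\|_1=o(n^{-2H})$ almost surely.

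Since $Y$ is Lipschitz with a deterministic constant,
\[
Y_{l/n}=x_0+\frac1n\sum_{j<l}g(B_{j/n},Y_{j/n})+\sum_{j<l}\delta_j(Y_{j/n})+O(n^{-1}).
\]
Summation by parts yields
\[
\sum_{j<l}\delta_j(Y_{j/n})=S_l(Y_{l/n})-\sum_{j<l}\big[S_{j+1}(Y_{(j+1)/n})-S_{j+1}(Y_{j/n})\big],
\]
which is bounded by $C\max_l\|S_l\|_1$. As $2H<1$, the result follows from the discrete Gronwall lemma.
\end{proof}

The last lemma is deterministic. It is a discrete version of the approximate flow argument of \cite{Da,Ba,BR}, and we give the proof in the form that we need.

\begin{lemma}\label{flow}
For every $K>0$ there are $\delta,L,L'>0$ with the following property. Let $n\ge1/\delta$, and let $A_0,\dots,A_{n-1}$ be $\mathcal C^3$ vector fields such that, with the notation \eqref{AA}, $\|A_I\|_3\le K|I|^{2/5}$ and $\|\bA_I\|_2\le K|I|^{4/5}$ for all intervals $I$. Let $\Phi_I$ be the composition of the maps $\id+A_j$, $j\in I$, in chronological order. Then every $\Phi_I$ is $L'$-Lipschitz, and
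\begin{equation}\label{davie}
\|\Phi_I-\id-A_I-\bA_I\|_1\le L|I|^{6/5}\qquad\text{whenever }|I|\le\delta.
\end{equation}
\end{lemma}

\begin{proof}
In this proof, $C$ and $C_0$ depend only on $K$. Set $w_I=A_I+\bA_I$, $\mu_I=\id+w_I$ and $R_I=\Phi_I-\mu_I$, so that $\|w_I\|_2\le C|I|^{2/5}$. Let $I$ be the union of adjacent intervals $I'<I''$. By \eqref{chen},
\[
\mu_{I''}\circ\mu_{I'}-\mu_I=\big[A_{I''}\circ\mu_{I'}-A_{I''}-DA_{I''}\,w_{I'}\big]+DA_{I''}\,\bA_{I'}+\big[\bA_{I''}\circ\mu_{I'}-\bA_{I''}\big].
\]
The two brackets are equal to
\[
\int_0^1(1-s)D^2A_{I''}(\id+sw_{I'})(w_{I'},w_{I'})\,ds\quad\text{and}\quad\int_0^1D\bA_{I''}(\id+sw_{I'})\,w_{I'}\,ds .
\]
Therefore $\|\mu_{I''}\circ\mu_{I'}-\mu_I\|_1\le C_0|I|^{6/5}$.

Put $\vartheta=(2/3)^{1/5}$ and $L=2C_0/(1-\vartheta)$, and let $\delta\le1$ satisfy $L\delta^{4/5}\le1$. We prove \eqref{davie} by induction on $\#I$. If $\#I=1$, then $R_I=0$. Otherwise, split $I$ so that $|I'|,|I''|\le\frac23|I|$, which implies $|I'|^{6/5}+|I''|^{6/5}\le\vartheta|I|^{6/5}$. We have
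\[
R_I=R_{I''}\circ\Phi_{I'}+R_{I'}+\int_0^1Dw_{I''}(\mu_{I'}+sR_{I'})\,R_{I'}\,ds+\big(\mu_{I''}\circ\mu_{I'}-\mu_I\big).
\]
The induction hypothesis gives $\|R_{I'}\|_1\le\delta^{2/5}$, and hence $\sup|D\Phi_{I'}|\le1+C\delta^{2/5}$. Thus
\[
\|R_I\|_1\le(1+C\delta^{2/5})\big(\|R_{I'}\|_1+\|R_{I''}\|_1\big)+C_0|I|^{6/5}\le\big((1+C\delta^{2/5})\vartheta L+C_0\big)|I|^{6/5}.
\]
If $\delta$ is also chosen so that $(1+C\delta^{2/5})\vartheta\le\frac12(1+\vartheta)$, the right-hand side is at most $L|I|^{6/5}$. This proves \eqref{davie}.

In particular, $\Phi_I$ is $C$-Lipschitz when $|I|\le\delta$. Since $n\ge1/\delta$, any interval is a union of at most $2/\delta+1$ such intervals, and we may take $L'=(1+C)^{2/\delta+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN1} S. Aida and N. Naganuma. Error analysis for approximations to one-dimensional SDEs via the perturbation method. \emph{Osaka J. Math.} \textbf{57} (2020), 381--424.

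\bibitem{AN2} S. Aida and N. Naganuma. An approach to asymptotic error distributions of rough differential equations. arXiv:2302.03912.

\bibitem{Ba} I. Bailleul. Flows driven by rough paths. \emph{Rev. Mat. Iberoam.} \textbf{31} (2015), 901--934.

\bibitem{BR} I. Bailleul and S. Riedel. Rough flows. \emph{J. Math. Soc. Japan} \textbf{71} (2019), 915--978.

\bibitem{Bi} P. Billingsley. \emph{Convergence of Probability Measures}. Second edition, Wiley, 1999.

\bibitem{BNN} G. Binotto, I. Nourdin and D. Nualart. Weak symmetric integrals with respect to the fractional Brownian motion. \emph{Ann. Probab.} \textbf{46} (2018), 2243--2267. Numbering refers to the arXiv version of June 2016.

\bibitem{ChN} P. Cheridito and D. Nualart. Stochastic integral of divergence type with respect to fractional Brownian motion with Hurst parameter $H\in(0,\frac12)$. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{41} (2005), 1049--1081.

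\bibitem{CQ} L. Coutin and Z. Qian. Stochastic analysis, rough path analysis and fractional Brownian motions. \emph{Probab. Theory Related Fields} \textbf{122} (2002), 108--140.

\bibitem{Da} A. M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express} (2007), abm009.

\bibitem{Do} H. Doss. Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e Sect. B} \textbf{13} (1977), 99--125.

\bibitem{EKP} H. Elad Altman, T. Klose and N. Perkowski. A rough functional Breuer--Major theorem. arXiv:2602.16615.

\bibitem{GL} J. Gehringer and X.-M. Li. Diffusive and rough homogenisation in fractional noise field. arXiv:2006.11544.

\bibitem{GNRV} M. Gradinaru, I. Nourdin, F. Russo and P. Vallois. $m$-order integrals and generalized It\^o's formula; the case of a fractional Brownian motion with any Hurst index. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{41} (2005), 781--806.

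\bibitem{HLW} E. Hairer, C. Lubich and G. Wanner. \emph{Geometric Numerical Integration}. Second edition, Springer, 2006.

\bibitem{HLN} Y. Hu, Y. Liu and D. Nualart. Crank--Nicolson scheme for stochastic differential equations driven by fractional Brownian motions. \emph{Ann. Appl. Probab.} \textbf{31} (2021), 39--83.

\bibitem{Ke} D. Kelly. Rough path recursions and diffusion approximations. \emph{Ann. Appl. Probab.} \textbf{26} (2016), 425--461.

\bibitem{LT} Y. Liu and S. Tindel. Discrete rough paths and limit theorems. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{56} (2020), 1730--1774.

\bibitem{Na} N. Naganuma. Asymptotic error distributions of the Crank--Nicholson scheme for SDEs driven by fractional Brownian motion. \emph{J. Theoret. Probab.} \textbf{28} (2015), 1082--1124.

\bibitem{NN} A. Neuenkirch and I. Nourdin. Exact rate of convergence of some approximation schemes associated to SDEs driven by a fractional Brownian motion. \emph{J. Theoret. Probab.} \textbf{20} (2007), 871--899.

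\bibitem{No} I. Nourdin. A simple theory for the study of SDEs driven by a fractional Brownian motion, in dimension one. \emph{S\'eminaire de Probabilit\'es XLI}, Lecture Notes in Math. \textbf{1934}, Springer, 2008, 181--197.

\bibitem{NRS} I. Nourdin, A. R\'eveillac and J. Swanson. The weak Stratonovich integral with respect to fractional Brownian motion with Hurst parameter $1/6$. \emph{Electron. J. Probab.} \textbf{15} (2010), 2117--2162.

\bibitem{Nu} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.

\bibitem{NZ} D. Nualart and R. Zeineddine. Symmetric weighted odd-power variations of fractional Brownian motion and applications. arXiv:1711.04085.

\bibitem{Su} H. J. Sussmann. On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} \textbf{6} (1978), 19--41.

\bibitem{Ue} K. Ueda. Error distribution for one-dimensional stochastic differential equation driven by fractional Brownian motion. arXiv:2309.13897.

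\end{thebibliography}

\end{document}
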